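# The hadronic content of the muon parton distribution functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the strong-interaction contributions to the $\overline{\rm MS}$ Parton Distribution Functions (PDFs) of the unpolarised muon at ${\cal O}(\alpha^2)$, with no expansion in $\alpha_S$ at small scales and no model for it. For the muon and the photon they are fixed, at all momentum fractions, by the hadronic vacuum polarisation and by one short-distance function, which we compute through ${\cal O}(\alpha^2\alpha_S)$. The same inputs fix the total momentum of quarks and gluons through an exact sum rule. With lattice data this momentum is $(5.0\pm0.1)\cdot10^{-4}$ at the $Z$ mass, a third larger than the leading-logarithmic result at the same order in $\alpha$. The individual quark and gluon PDFs are expressed exactly in terms of those of a virtual photon, which we do not determine.

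## 1 Introduction

A multi-TeV muon collider would also collide the photons, quarks and gluons radiated by its beams. Its cross sections are therefore written as

$$
\sigma(s)=\sum_{ij}\int dz_1dz_2\,\Gamma_{i/\mu^+}(z_1,\mu)\,\Gamma_{j/\mu^-}(z_2,\mu)\,\hat\sigma_{ij}(z_1z_2s,\mu)\,. \tag{1.1}
$$

In pure QED the PDFs $\Gamma_i$ are calculable. In the Standard Model this is not enough, because the muon mass $m$ lies below the scales at which QCD is perturbative.

Existing determinations bridge the gap with a model. References [1,2] switch QCD off below a cutoff. Frixione and Stagnitto [3] use instead a coupling $\alpha_S$ that is finite in the infrared, and obtain leading-logarithmic (LL) PDFs with a much weaker dependence on the model parameters. Small-$z$ resummation has since been adapted to that setting [4]. On the QED side, the initial conditions are known at the next-to-leading order (NLO) [5,6] and at the NNLO [5,7–9]. The calculation of ref. [8] allows for several flavours, with quarks treated as perturbative fermions.

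In this paper we remove the model at ${\cal O}(\alpha^2)$, the first order at which hadrons contribute. The results are initial conditions at a scale where QCD is perturbative, and they make no reference to light-quark thresholds or to an infrared coupling. Section 2 explains why this is needed and what we borrow from earlier work. The derivation is in sect. 3, and the PDFs and the sum rule are in sect. 4. We conclude in sect. 5.

## 2 Motivations

Let $\langle z\rangle_h$ be the fraction of the muon momentum carried by all quarks, antiquarks and gluons, and define

$$
L=\log\frac{\mu^2}{m^2}\,,\qquad \kappa=\frac{\alpha}{3\pi}\,,\qquad R_q=N_ce_q^2\,,\qquad \langle z\rangle_h=\frac{\alpha^2}{6\pi^2}\,M(\mu)\,. \tag{2.1}
$$

Firstly, the variation of the infrared parameters does not test this quantity. In an LL evolution the photon carries a fraction $(\alpha/2\pi)(4L/3)$ of the momentum. It passes this to each active flavour at the rate $\kappa R_q$ per unit of $L$, and the QCD kernels only redistribute it. At ${\cal O}(\alpha^2)$ the set-up of ref. [3] therefore gives

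$$
M_{\rm LL}=\frac23\sum_qR_q\left(L^2-L_q^2\right),\qquad L_q=\log\frac{\max(m^2,m_q^2)}{m^2}\,, \tag{2.2}
$$

whatever the function $\alpha_S(\mu)$. The result depends instead on the assumption that $u$, $d$ and $s$ quarks are created freely from $\mu=m$ onwards.

Secondly, higher perturbative orders retain that assumption. A photon of virtuality well below the $\rho$ mass does not resolve quarks, and much of the photon flux of a muon lies in that region.

Thirdly, the missing information is in large part known, and several earlier works show how it can enter:

- Hadronic corrections to initial-state radiation in $e^+e^-$ annihilation were computed with a dispersion relation in ref. [10].
- Frankfurt and Gurvich [11] related the momentum of the partons in a photon to the vacuum polarisation.
- The parton content of the electron was written as a convolution with virtual-photon PDFs in ref. [12].
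- The LUX method [13] splits an integral over virtualities into a physical part and an $\overline{\rm MS}$ conversion term. Our eq. (3.8) is its elastic, point-like case.

We use all of these ideas. To our knowledge, what has not been obtained before is the resulting set of $\overline{\rm MS}$ lepton PDFs with full mass dependence, their ${\cal O}(\alpha^2\alpha_S)$ conversion term, and the sum rule of eq. (4.11).

Reference [3] objects to the use of photon PDFs, on the grounds that equivalent-photon fluxes are approximate and that such PDFs would be needed at $\mu\sim m$. Neither problem arises below: the fluxes are exact, and all operators are renormalised at a perturbative scale. The further objection that photon PDFs are poorly measured does apply, but only to the shapes of the quark and gluon densities.

## 3 Technicalities

We define the PDFs as matrix elements of the usual gauge-invariant light-ray operators [14], in $d=4-2\epsilon$ dimensions and for $z>0$. The light-like direction is $n$, and $v^+=n\cdot v$. We call *hadronic* the ${\cal O}(\alpha^2)$ terms that contain two quark charges. The purely leptonic ${\cal O}(\alpha^2)$ terms are those of refs. [5,7,8]; they add to ours and are omitted. Leptons other than the muon receive no hadronic term at this order.

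We assume only the standard properties of QCD: the spectral representation of two-point functions, and the renormalisation of twist-two operators by mass-independent counterterms.

### 3.1 Unsubtracted PDFs

Let $\hat\alpha$ be the $\overline{\rm MS}$ coupling at the scale $\mu$, and $\hat\Pi$ the $\overline{\rm MS}$-renormalised hadronic vacuum polarisation. To first order in $\hat\Pi$, the photon propagator at $q^2=-Q^2$ is proportional to

$$
D(Q^2)=\frac{1+\hat\Pi(Q^2)}{Q^2}=\int ds\,\frac{\sigma(s)}{s+Q^2}\,, \tag{3.1}
$$

where $\sigma$ includes the photon pole. In four dimensions,

$$
\hat\Pi(Q^2)=\Delta(Q^2)-\hat\Delta\,,\qquad \Delta(Q^2)\equiv\Delta\alpha_{\rm had}(-Q^2)=\kappa\,Q^2\!\int\frac{ds\,R(s)}{s(s+Q^2)}\,. \tag{3.2}
$$

The constant $\hat\Delta$ is the hadronic shift of the coupling, $\hat\alpha=\alpha(1+\hat\Delta)$. It follows from $\Delta(\mu^2)$ and the perturbative value of $\hat\Pi(\mu^2)$.

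**Kinematics.** Consider a muon of momentum $p$ that turns into an on-shell muon of momentum $p'$, with $q=p-p'$ and $q^+=yp^+$. Then

$$
Q^2=Q_y^2+\frac{p_T'^2}{1-y}\,,\qquad Q_y^2=\frac{y^2m^2}{1-y}\,. \tag{3.3}
$$

The phase space of $p'$, multiplied by the squared charge, is $(\hat\alpha/4\pi)\,dy\,d\nu$, with

$$
d\nu=N_\epsilon\left[\frac{\mu^2}{(1-y)(Q^2-Q_y^2)}\right]^\epsilon\theta(Q^2-Q_y^2)\,dQ^2\,,\qquad N_\epsilon=\frac{e^{\epsilon\gamma_E}}{\Gamma(1-\epsilon)}\,. \tag{3.4}
$$

The spin-averaged muon tensor is $T^{\rho\sigma}=2(p^\rho p'^\sigma+p'^\rho p^\sigma)-Q^2g^{\rho\sigma}$. We need two of its contractions:

$$
A=-\frac12T^\rho{}_\rho=(1-\epsilon)Q^2-2m^2\,,\qquad B=\frac{T^{++}}{2(q^+)^2}=\frac{2(1-y)}{y^2}\,. \tag{3.5}
$$

The longitudinal polarisation vector is $(Q/q^+)(n+q^+q/Q^2)$. Since $q_\rho T^{\rho\sigma}=0$, it projects $T$ onto $2Q^2B$. By completeness, the sum over transverse polarisations gives $2(A+Q^2B)$. With $P(y)=[1+(1-y)^2]/y$, the two photon fluxes are

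$$
\Phi_T=\frac{y(A+Q^2B)}{Q^4}=\frac{P-\epsilon y}{Q^2}-\frac{2ym^2}{Q^4}\,,\qquad \Phi_L=\frac{yB}{Q^2}=\frac{2(1-y)}{y\,Q^2}\,. \tag{3.6}
$$

**Quarks and gluon.** To yield a quark or a gluon with $z>0$, the muon must transfer plus momentum to the strongly-interacting system. At ${\cal O}(\alpha^2)$ it does so through a single space-like photon.

The rest of the squared amplitude is the response of the parton operator to an external electromagnetic field at second order, evaluated in full QCD. Its symmetric part is transverse to $q$ and is built from $g$, $q$ and $n$. It thus has two components, which define the transverse and longitudinal PDFs of the virtual photon, $f_i^{T,L}(x,Q^2)$. These are of ${\cal O}(\alpha)$, and we take them to be renormalised at the scale $\mu$. Hence

$$
\Gamma_i(z)=\frac{\hat\alpha}{2\pi}\int_z^1\frac{dy}{y}\int d\nu\left[\Phi_T\,f_i^T(z/y,Q^2)+\Phi_L\,f_i^L(z/y,Q^2)\right]. \tag{3.7}
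$$

**Photon.** The photon operator projects onto transverse polarisations. At our order quarks can only dress the two photon lines attached to it, so that

$$
\Gamma_\gamma(y)=\frac{\hat\alpha}{2\pi}\int d\nu\;\Phi_T\,(1+2\hat\Pi)\,. \tag{3.8}
$$

**Muon.** For $z=1-y<1$ the cut goes through one dressed photon. By eq. (3.1), this is a superposition of vector particles with momentum $l$, where $l^2=s$ and $l^+=yp^+$. With $k=p-l$, the emission amplitude including the Wilson line is proportional to

$$
\left[\frac{(\gamma\cdot k+m)\gamma^\rho}{k^2-m^2}+\frac{n^\rho}{l^+}\right]u(p)\,. \tag{3.9}
$$

This vanishes when contracted with $l_\rho$, so the polarisation sum can be taken to be $-g_{\rho\sigma}$.

Let $p'$ be the on-shell vector with the same plus and transverse components as $k$, and define $Q^2$ by eq. (3.3). Then

$$
m^2-k^2=\frac{1-y}{y}(Q^2+s)\,,\qquad (\gamma\cdot k+m)\gamma^+(\gamma\cdot k+m)=2k^+(\gamma\cdot p'+m)\,.
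$$

We square eq. (3.9), insert the operator $\gamma^+/(2p^+)$ and average over spins, to find

$$
\frac{2y^2}{1-y}\left[\frac{A}{(Q^2+s)^2}+\frac{B}{Q^2+s}\right]. \tag{3.10}
$$

The first term is the square of the emission from the muon. The second is its interference with the Wilson line, whose own square vanishes because $n^2=0$.

The phase space of $l$ is $(1-y)/y$ times that of $p'$. Integrating over $s$ with the weight $\sigma(s)$, and denoting $d/dQ^2$ by a prime, we obtain

$$
\Gamma_\mu(1-y)=\frac{\hat\alpha}{2\pi}\int d\nu\;y\,(BD-AD')=\frac{\hat\alpha}{2\pi}\int d\nu\left[\Phi_T(1+\hat\Pi)-\frac{yA}{Q^2}\,\hat\Pi'\right]. \tag{3.11}
$$

The virtual terms are proportional to $\delta(1-z)$. Muon-number conservation fixes them, and turns eq. (3.11) into a plus distribution.

### 3.2 Renormalisation

The integrands of eqs. (3.7), (3.8) and (3.11) are finite at $\epsilon=0$, since all subdivergences are subtracted in $\hat\Pi$ and $f_i^{T,L}$. The only counterterm left is the mixing of each operator with the muon one. It multiplies the tree-level PDF $\delta(1-z)$ and is a pure pole. The $\overline{\rm MS}$ PDFs are thus the $\epsilon^0$ coefficients of these three expressions, an operation that we denote by FP.

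Let $\varphi(Q^2,\epsilon)$ be finite at $\epsilon=0$ and grow at most like a power of $\log Q^2$. With $\ell=\log(1-y)$,

$$
\int d\nu\,\frac{\varphi}{Q^2}=\int_{Q_y^2}^{\mu^2}\frac{dQ^2}{Q^2}\,\varphi\Big|_{\epsilon=0}+e^{-\epsilon\ell}J[\varphi]+{\cal O}(\epsilon)\,, \tag{3.12}
$$

$$
J[\varphi]=N_\epsilon\int_{\mu^2}^\infty\frac{dQ^2}{Q^2}\left(\frac{\mu^2}{Q^2}\right)^\epsilon\varphi(Q^2,\epsilon)\,. \tag{3.13}
$$

To see this, subtract $e^{-\epsilon\ell}J[\varphi]$ from the l.h.s. of eq. (3.12). The two integrands differ at large $Q^2$ by a relative ${\cal O}(Q_y^2/Q^2)$, so the difference converges and we may set $\epsilon=0$ in it. The identity also holds for $Q_y>\mu$, with the first integral taken with its orientation. The terms in $m^2/Q^4$ converge by themselves.

The functional $J$ does not depend on $m$, and involves only $Q^2\ge\mu^2$. For the muon and the photon it enters through the single function

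$$
{\cal J}(\ell)={\rm FP}\left[e^{-\epsilon\ell}J[\hat\Pi]\right]. \tag{3.14}
$$

Each extra factor of $\epsilon$ inside FP acts as $-d/d\ell$, and we denote $\ell$ derivatives by dots. An integration by parts gives $J[Q^2\hat\Pi']=\epsilon J[\hat\Pi]-\hat\Pi(\mu^2)+{\cal O}(\epsilon)$.

### 3.3 QCD at large scales

So far nothing has been expanded in $\alpha_S$. If $\mu$ is a perturbative scale, $J$ can be computed with massless quarks. With $a_S=\alpha_S(\mu)/\pi$ and $R_0=\sum_qR_q$,

$$
\hat\Pi=\kappa R_0\left\{\frac1\epsilon-c_1\Big(\frac{\mu^2}{Q^2}\Big)^{\epsilon}+a_S\left[\frac1{2\epsilon}-c_2\Big(\frac{\mu^2}{Q^2}\Big)^{2\epsilon}\right]\right\}. \tag{3.15}
$$

The one- and two-loop coefficients are known in $d$ dimensions (see e.g. ref. [15]):

$$
c_1=6e^{\epsilon\gamma_E}\frac{\Gamma(\epsilon)\Gamma(2-\epsilon)^2}{\Gamma(4-2\epsilon)}\,,
$$

$$
c_2=\frac{e^{2\epsilon\gamma_E}(d-2)}{2(d-1)(4-d)}\left[\frac{4(d-3)(d^2-4d+8)}{d-4}\,G_2-(d^2-7d+16)\,G_1^2\right].
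$$

Here $G_1=\Gamma(\epsilon)\Gamma(1-\epsilon)^2/\Gamma(2-2\epsilon)$ and $G_2=\Gamma(2\epsilon-1)\Gamma(1-\epsilon)^3/\Gamma(3-3\epsilon)$. Through ${\cal O}(\epsilon)$,

$$
\begin{aligned}
c_1&=\frac1\epsilon+\frac53+\Big(\frac{28}{9}-\frac{\zeta_2}{2}\Big)\epsilon\,,\\
c_2&=\frac1{2\epsilon}+\frac{55}{12}-4\zeta_3+\Big(\frac{1711}{72}-\frac{38}{3}\zeta_3-6\zeta_4-\frac{\zeta_2}{2}\Big)\epsilon\,.
\end{aligned} \tag{3.16}
$$

Equation (3.13) then gives

$$
J[\hat\Pi]=\kappa R_0N_\epsilon\left\{\frac1{\epsilon^2}-\frac{c_1}{2\epsilon}+a_S\left[\frac1{2\epsilon^2}-\frac{c_2}{3\epsilon}\right]\right\}.
$$

The $\zeta_2$ terms cancel against $N_\epsilon=1-\zeta_2\epsilon^2/2+\ldots$, and

$$
{\cal J}=\kappa R_0\left\{-\frac{14}{9}+\frac56\ell+\frac{\ell^2}{4}+a_S\left[-\frac{1711}{216}+\frac{38}{9}\zeta_3+2\zeta_4+\Big(\frac{55}{36}-\frac43\zeta_3\Big)\ell+\frac{\ell^2}{6}\right]\right\}. \tag{3.17}
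$$

The braces are corrected at ${\cal O}(a_S^2)$, and by powers $m_q^2/\mu^2$ and $\Lambda_{\rm QCD}^4/\mu^4$. The power terms give convergent integrals, so they only shift the constant in ${\cal J}$.

For the quarks we work at ${\cal O}(a_S^0)$, and set $u=x(1-x)$, $\lambda=\log u$ and $P_q=1-2u$. In units of $\alpha R_q/2\pi$, the squared $\gamma^*\to q\bar q$ light-cone wave functions are

$$
T:\quad\Big(1-\frac{2u}{1-\epsilon}\Big)\frac{k_T^2}{(k_T^2+uQ^2)^2}\,,\qquad\qquad L:\quad\frac{4u^2Q^2}{(k_T^2+uQ^2)^2}\,.
$$

We integrate them with the measure $N_\epsilon(\mu^2/k_T^2)^\epsilon dk_T^2$ and subtract the pole. In the same units,

$$
f_q^T=\frac{(P_q-\epsilon)E-P_q}{\epsilon}\,,\qquad f_q^L=4uE\,,\qquad E=e^{\epsilon\gamma_E}\Gamma(1+\epsilon)\Big(\frac{\mu^2}{uQ^2}\Big)^\epsilon\,, \tag{3.18}
$$

whence

$$
J[f_q^T]=-\frac{P_q}{2\epsilon^2}-\frac{P_q\lambda+1}{2\epsilon}+\frac{P_q}{4}(\lambda^2+2\zeta_2)+\frac\lambda2\,,\qquad J[f_q^L]=\frac{2u}{\epsilon}-2u\lambda\,. \tag{3.19}
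$$

## 4 Results

### 4.1 Results for the PDFs

We now apply eq. (3.12) to the expressions of sect. 3.1. The terms without $\hat\Pi$ reproduce the NLO initial conditions [5,6]. With $g(y)=L-2\log y-1$,

$$
\Gamma_\gamma(y)=\frac{\hat\alpha}{2\pi}\big[Pg+h_\gamma\big]\,,\qquad \Gamma_\mu(z)=\delta(1-z)+\frac{\hat\alpha}{2\pi}\Big[\big(Pg+h_\mu\big)_{y=1-z}\Big]_+\,. \tag{4.1}
$$

The hadronic terms are

$$
h_\gamma(y)=2\left[P\int_{Q_y^2}^{\mu^2}\frac{dQ^2}{Q^2}\hat\Pi-2ym^2\int_{Q_y^2}^\infty\frac{dQ^2}{Q^4}\hat\Pi+P{\cal J}+y\dot{\cal J}\right], \tag{4.2}
$$

$$
h_\mu(y)=P\int_{Q_y^2}^{\mu^2}\frac{dQ^2}{Q^2}\hat\Pi+\left[y-\frac{2(1-y)}{y}\right]\hat\Pi(Q_y^2)+P{\cal J}+y\big(2\dot{\cal J}+\ddot{\cal J}\big)\,. \tag{4.3}
$$

Equation (4.2) is immediate. Equation (4.3) is the sum of three pieces of eq. (3.11):

- The term $(P-\epsilon y)\hat\Pi/Q^2$ gives the integral, plus $P{\cal J}+y\dot{\cal J}$.
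- The terms in $m^2$ form the total derivative $2ym^2(\hat\Pi/Q^2)'$, and give $-2(1-y)\hat\Pi(Q_y^2)/y$.
- The term $-y(1-\epsilon)\hat\Pi'$ gives $y[\hat\Pi(Q_y^2)+\dot{\cal J}+\ddot{\cal J}]$.

Equations (4.2) and (4.3) are exact in QCD and in $m$. Their only non-perturbative input is $\Delta(Q^2)$.

For the quarks and the gluon we find, with $x=z/y$,

$$
\Gamma_i(z)=\frac{\hat\alpha}{2\pi}\int_z^1\frac{dy}{y}\left\{\int_{Q_y^2}^{\mu^2}\frac{dQ^2}{Q^2}\Big[Pf_i^T+\frac{2(1-y)}{y}f_i^L\Big]-2ym^2\!\int_{Q_y^2}^\infty\frac{dQ^2}{Q^4}f_i^T+t_i(x,y)\right\}, \tag{4.4}
$$

where

$$
t_i={\rm FP}\left[e^{-\epsilon\ell}\Big((P-\epsilon y)J[f_i^T]+\frac{2(1-y)}{y}J[f_i^L]\Big)\right].
$$

This is again exact in QCD. At ${\cal O}(a_S^0)$ one has $t_g=0$ and, from eq. (3.19),

$$
\begin{aligned}
t_q&=\frac{\alpha R_q}{2\pi}\left[PK+y\dot K-\frac{4(1-y)}{y}\,u\,(\lambda+\ell)\right],\\
K&=\frac{P_q}{4}\left(\lambda^2+2\lambda\ell-\ell^2+2\zeta_2\right)+\frac{\lambda+\ell}{2}\,.
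\end{aligned} \tag{4.5}
$$

The scale in eq. (3.18) is $uQ^2$, so this approximation of $t_q$ is not uniform near $x=0$ and $x=1$.

**Checks.** We have made four analytical checks.

*a) Heavy quarks.* Take a quark of mass $m_q=\mu\gg m$, for which

$$
\hat\Pi=6\kappa R_q\int_0^1dx\,u\log(1+uQ^2/m_q^2)\,.
$$

The integral below $\mu^2$ and the mass correction to ${\cal J}$ add up to $\kappa R_q\big(\zeta_2+3\int dx\,u\lambda^2\big)=28\kappa R_q/9$. With $X=14/9+5\ell/6+\ell^2/4$, this gives

$$
h_\mu=\kappa R_q\Big[PX+y\Big(\frac{13}{6}+\ell\Big)\Big],\qquad h_\gamma=2\kappa R_q\Big[PX+y\Big(\frac56+\frac\ell2\Big)\Big]. \tag{4.6}
$$

These are the two-loop matching functions $A^{\rm NS}_{qq,H}$ and $A^{\rm S}_{gq,H}$ of ref. [16], with $C_FT_f\to R_q$.

*b) Cusp anomalous dimension.* Weighted by their loop orders, the single poles of $J[\hat\Pi]$ give $\kappa R_0[-5/3+a_S(4\zeta_3-55/12)]$. This reproduces the $n_f$ term at two loops and the $C_Fn_f$ term at three loops [17].

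*c) Pure-singlet kernel.* In units of $R_q(\alpha/2\pi)^2$, twice the single pole of eq. (3.7) behaves as $20/(9z)$ at small $z$. Its second and third moments are $10/27$ and $1391/21600$. These are the values of the two-loop pure-singlet kernel [18].

*d) Momentum conservation.* Summed over quarks and antiquarks, eq. (3.18) satisfies in $d$ dimensions

$$
\sum_i\int dx\,x\,f_i^T=-(Q^2\hat\Pi)'\,,\qquad \sum_i\int dx\,x\,f_i^L=Q^2\hat\Pi'\,,
$$

which are sum rules of the type of ref. [11]. Weighted with $\Phi_T$ and $\Phi_L$, they add up to the difference between the integrands of eqs. (3.11) and (3.8). At this order momentum is thus conserved point by point in $y$ and $Q^2$.

**Soft limit.** When $y\to0$ we have $\hat\Pi(Q_y^2)\to-\hat\Delta$, and eq. (4.3) gives

$$
\Gamma_\mu(1-y)\simeq\frac{\alpha}{\pi y}\Big[g(y)+I+{\cal J}(0)\Big],\qquad I=\int_0^{\mu^2}\frac{dQ^2}{Q^2}\,\Delta(Q^2)\,. \tag{4.7}
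$$

In terms of the on-shell coupling, hadrons only shift $L$ by a constant. Massless quarks would instead generate a term $\log^2y/y$, which the hadronic mass gap removes.

**Lepton-mass dependence.** The functions $f_i^{T,L}$ and $t_i$ are the same for all leptons. Suppose that $f_i^T$ and $f_i^L/Q^2$ are smooth at $Q^2=0$, as the mass gap suggests. Then eq. (4.4) implies

$$
\Gamma_{i/\mu}=\Gamma_{i/e}-\frac{\alpha}{2\pi}\log\frac{m^2}{m_e^2}\;P\otimes f_i^T(Q^2=0)\,, \tag{4.8}
$$

up to terms suppressed by $m^2$ over a hadronic mass squared. Both distributions on the r.h.s. are taken at the scale $\mu$, and both are accessible at $e^+e^-$ colliders.

### 4.2 Results for the momentum fraction

The $\overline{\rm MS}$ PDFs conserve momentum, and the terms with two quark charges do so separately. Owing to the plus prescription in eq. (4.1),

$$
\langle z\rangle_h=\frac{\alpha}{2\pi}\int_0^1dy\,y\,(h_\mu-h_\gamma)\,, \tag{4.9}
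$$

with

$$
h_\mu-h_\gamma=-P\!\int_{Q_y^2}^{\mu^2}\frac{dQ^2}{Q^2}\hat\Pi+4ym^2\!\int_{Q_y^2}^\infty\frac{dQ^2}{Q^4}\hat\Pi+\Big[y-\frac{2(1-y)}{y}\Big]\hat\Pi(Q_y^2)-P{\cal J}+y\ddot{\cal J}\,. \tag{4.10}
$$

We insert $\hat\Pi=\Delta-\hat\Delta$. The coefficient of $\hat\Delta$ is

$$
\int_0^1dy\left[yP\log\frac{\mu^2}{Q_y^2}-2(1-y)-y^2\right]=\frac43L+\frac79\,.
$$

In the terms with $\Delta$ we exchange the order of the integrations and set $Q^2=Q_x^2$, so that $dQ^2/Q^2=(2-x)\,dx/[x(1-x)]$. The first three terms of eq. (4.10) then give $-4I/3$, plus the integral of $\Delta(Q_x^2)$ with the weight

$$
\frac{(2-x)\,[3+(1-x)^2]}{3x}+\frac43(2-x)+x^2-2(1-x)=\frac{8}{3x}-2(1-x)+\frac23x^2\,.
$$

We arrive at the sum rule

$$
\boxed{\;\langle z\rangle_h=\frac{\alpha}{2\pi}\left[\Big(\frac43L+\frac79\Big)\hat\Delta-\frac43\,I+S+C\right]\;} \tag{4.11}
$$

where

$$
S=\int_0^1dx\left[\frac{8}{3x}-2(1-x)+\frac23x^2\right]\Delta\Big(\frac{x^2m^2}{1-x}\Big)\,, \tag{4.12}
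$$

$$
C=\int_0^1dy\,\big(y^2\ddot{\cal J}-yP{\cal J}\big)=\kappa R_0\left[\frac{143}{54}+a_S\Big(\frac{974}{81}-\frac{64}{9}\zeta_3-\frac83\zeta_4\Big)+\ldots\right]. \tag{4.13}
$$

The last step uses $\int dy\,yP\,\ell^k=4/3,\ -10/9,\ 56/27$ for $k=0,1,2$. We note that the middle term of $S$ contributes to $\langle z\rangle_h$ exactly minus the leading hadronic correction to the muon anomaly, in its space-like representation [19].

**Numerical values.** All numbers below are obtained by hand from the formulae above and from published inputs. We choose $\mu=2$ GeV, three flavours ($R_0=2$), and $\alpha_S=0.30$.

For $\Delta$ we use the rational approximation to the lattice results of ref. [20]. With $\xi=Q^2/{\rm GeV}^2\le7$, it reads

$$
\frac{\Delta}{4\pi\alpha}=\frac{0.1094\,\xi+0.093\,\xi^2+0.0039\,\xi^3}{1+2.85\,\xi+1.03\,\xi^2+0.0166\,\xi^3}\,. \tag{4.14}
$$

The update of ref. [21] can be used in the same way. Equation (4.14) includes charm, which we subtract as a single pole fixed by the measured moments $\int ds\,R_c/s^2=0.2166\ {\rm GeV}^{-2}$ and $\int ds\,R_c/s^3=0.01497\ {\rm GeV}^{-4}$ [22]. By partial fractions, $\Delta/\kappa=\sum_k\rho_kQ^2/(Q^2+s_k)$, with the parameters of table 1. The integrals in eqs. (4.2) and (4.3) are then elementary, and the region beyond the range of eq. (4.14) is negligible in $S$.

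| $\rho_k$ | $s_k$ [GeV$^2$] | $\Delta(\mu^2)/\kappa$ | $I/\kappa$ | $S/\kappa$ |
|---|---|---|---|---|
| 4.228 | 0.4117 | 3.834 | 10.03 | 0.944 |
| 5.906 | 2.473 | 3.650 | 5.68 | 0.361 |
| 17.69 | 59.16 | 1.120 | 1.16 | 0.080 |
| −3.13 | 14.5 | −0.677 | −0.76 | −0.046 |
| sum | | 7.93 | 16.11 | 1.34 |

*Table 1: Poles of the light-quark vacuum polarisation, and their contributions at $\mu=2$ GeV.*

Equation (3.15) gives $\hat\Pi(\mu^2)=-3.29\,\kappa$, so that $\hat\Delta=11.22\,\kappa$. The shift in eq. (4.7) is $I+{\cal J}(0)=0.010$. With $L=5.881$, the four terms of eq. (4.11) give

$$
M(2\ {\rm GeV})=96.7-21.5+1.3+5.4=82\pm3\,. \tag{4.15}
$$

The error is an estimate. We allow 5% on $\Delta$, which is about the size of the difference between the lattice and $R$-ratio determinations, and which changes $M$ by 2.4. We add one unit for the truncation of the short-distance terms.

For comparison, the one-loop massless $\hat\Pi$ inserted in eq. (4.10) gives the perturbative result

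$$
M_{\rm pert}=R_0\left[\frac23L^2+3L+\frac{181}{27}+\frac83\zeta_2\right]. \tag{4.16}
$$

Its successive truncations are listed in table 2.

| LL, as in ref. [3] | NLL | NNLO | eq. (4.11) |
|---|---|---|---|
| 46.1 | 81.4 | 103.6 | $82\pm3$ |

*Table 2: Light-flavour contribution to $M$ at $\mu=2$ GeV. The first three entries are for massless quarks at ${\cal O}(a_S^0)$.*

The LL value is low because it lacks the subleading logarithm. The complete perturbative value is high by 26%, a difference that only hadronic input can determine. The agreement of the NLL value is accidental, since that entry omits both the NNLO constant and all QCD effects.

Larger scales are reached perturbatively. By differentiating eq. (4.11) we find

$$
\frac{dM}{dL}=R_0\left[\frac43L+3+a_S\Big(\frac43L+\frac{62}{9}-\frac{16}{3}\zeta_3\Big)+{\cal O}(a_S^2)\right]. \tag{4.17}
$$

By eq. (4.6), each heavy flavour starts from $-3R_q/2$ at $\mu=m_q$. We take $m_c=1.27$ GeV and $m_b=4.18$ GeV, and interpolate $1/a_S$ linearly in $L$ through $\alpha_S(2\ {\rm GeV})=0.30$ and $\alpha_S(m_Z)=0.118$.

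Up to $m_Z$, the light, charm and bottom quarks add 243.5, 172.7 and 34.3 at ${\cal O}(a_S^0)$, and the $a_S$ term adds 21.0. Allowing 1% for the omitted QCD terms, we obtain

$$
M(m_Z)=554\pm7\,,\qquad \langle z\rangle_h(m_Z)=(5.0\pm0.1)\cdot10^{-4}\,. \tag{4.18}
$$

At the same order in $\alpha$, eq. (2.2) gives $M_{\rm LL}=413$, or $3.71\cdot10^{-4}$. The value tabulated in ref. [3], which resums the LL terms to all orders, is $3.88\cdot10^{-4}$. This indicates ${\cal O}(\alpha^3)$ effects of about 5%, which are included neither in eq. (4.18) nor in its error.

Our result is 34% above the LL one, whereas the low-energy variations of ref. [3] change the quark and gluon fractions by at most 0.1%. Most of this shift is perturbative. The 22 units that separate the last two entries of table 2 are not, and they persist at all larger scales, where they amount to 4% at $m_Z$.

## 5 Conclusions and outlook

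We have obtained the hadronic terms of the muon PDFs at ${\cal O}(\alpha^2)$ without a model of QCD in the infrared. For the muon and the photon, which dominate the luminosity, they are given at all $z$ by eqs. (4.2), (4.3) and (3.17), with no free parameter. The total momentum of the quarks and the gluon is given by eq. (4.11). Together with the known leptonic terms, these results complete the NNLO muon and photon initial conditions in QED and QCD. They apply to the electron with $m\to m_e$, where NNLO accuracy is needed at the next generation of colliders [9].

Two things remain to be done. Firstly, we have not determined the $z$ shapes of the quark and gluon PDFs, nor how the momentum is shared between them. Equation (4.4) reduces these to the PDFs of a virtual photon, which are perturbative at large virtuality [23] and whose moments are in principle accessible on the lattice [24]. Until they are better known, eq. (4.11) provides a normalisation that any model of the shapes must satisfy. Secondly, our initial conditions are of fixed order in $\alpha$, and should be matched to the resummation of the QED logarithms between the lepton mass and the starting scale.
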